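\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\Z{\mathcal{Z}}
\def\F{\mathcal{F}}
\def\E{\mathbb{E}}
\def\TV{\mathrm{TV}}

\begin{document}
\title{A short proof of exponential forgetting for pairwise Markov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z=(X,Y)$ be a Markov chain whose observed component $X$ lives in a Polish space and whose hidden component $Y$ takes finitely many values. Under a condition on the support of a block transition matrix, Lember and Sova showed that the smoothing distributions forget distant observations if $Z$ is Harris recurrent, and do so exponentially fast if $Z$ is positive Harris. We give a short proof of their theorem under the same hypotheses. The distance between two smoothing distributions is bounded by a ratio of a $2\times2$ determinant to a $2\times 2$ permanent. This ratio is submultiplicative by the Cauchy--Binet formula, and one supermartingale shows that it decays. The proof gives an explicit rate and an explicit random constant. The same ratio yields the two-sided theorem, with no assumption on the reversed chain.
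\end{abstract}

\section{Introduction}
Let $Z=\{(X_k,Y_k)\}_{k\geq1}$ be a homogeneous Markov chain on $\Z=\X\times\Y$, with $\X$ Polish and $\Y$ finite. Only $X$ is observed. Such a chain is called a \emph{pairwise Markov model} (PMM); hidden Markov models (HMM's) and Markov switching autoregressions are special cases. Write $a_{l:n}=(a_l,\ldots,a_n)$.

The subject of this note is the main theorem of Lember and Sova \cite[Theorem 3.1]{LS}. It says that if $Z$ is positive Harris and satisfies the conditions \textbf{A1} and \textbf{A2} of Subsection \ref{subsec:assump}, then for $t\geq s\geq l\geq1$
\begin{equation}\label{intro}
\sup_{n\geq t}\sup_{m\geq1}\|P(Y_{t:t+m-1}\in\cdot\,|X_{l:n})-P(Y_{t:t+m-1}\in\cdot\,|X_{s:n})\|_{\TV}\leq C_s\alpha^{t-s}\quad\text{a.s.},
\end{equation}
where $\alpha\in(0,1)$ is a constant and $C_s$ is finite and $\sigma(X_{s:\infty})$-measurable. If $Z$ is only Harris recurrent, the left side still tends to zero. Neither stationarity nor aperiodicity is assumed.

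We prove both statements (Theorem \ref{th:main}) from two inequalities that hold in every PMM. Let $\theta_{s,t}$ be the largest ratio $|\det|/\mathrm{per}$ among the $2\times2$ submatrices of the unnormalized transition matrix of $Y$ along $X_{s:t}$. The first inequality bounds the left side of \eqref{intro} by $2\theta_{s,t}$. The second is
\[
\theta_{s,t}\leq K\exp\Big(-\frac1{r-1}\sum_{k=s}^{t-1}g(Z_k)\Big),\qquad g(z)=1-\E_z\theta_{1,r},
\]
where $r>1$ is arbitrary and $K$ is a.s.\ finite and does not depend on $t$. The conditions \textbf{A1} and \textbf{A2} serve only to make $g$ positive on a set that the chain keeps visiting. The sum in the exponent then diverges, and for a positive chain it grows linearly.

\paragraph{Relation with the previous work.}
The proof in \cite{LS}, which builds on the HMM case \cite{L}, is the only one we know in this generality. It first shrinks the set in \textbf{A1} to obtain uniform bounds. It then constructs transition matrices for the conditional hidden chain, including their rows at impossible states, and proves a Doeblin condition for them. To count the contracting blocks, it shows that the chain of overlapping blocks of $Z$ is positive Harris, takes its cyclic decomposition, and applies the law of large numbers to a skeleton started at a random time. None of these steps is needed here. We use martingale convergence and the law of large numbers for $Z$ itself, whose short proof is recalled in the Appendix.

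Working with unnormalized matrices is an old idea. Matrices whose support is a product set were brought into filtering by Kaijser \cite{K75}, who called them \emph{subrectangular}, and \textbf{A1} is a version of his Condition A. Products of nonnegative matrices are usually handled with the contraction theorem of Birkhoff and Hopf \cite{B,Ho}. It is applied to filter stability in \cite{AZ,LM}, and to subrectangular matrices and kernels in \cite{K13,ST}. The closest of these works to ours is that of Shuval and Tal \cite{ST}, who derive forgetting for finite HMM's from Kaijser's condition. That route requires the Birkhoff--Hopf theorem (see \cite{EN,Kr} for elementary proofs) and its extension to matrices with zero rows and columns. We use neither.

Our coefficient is closely related to Birkhoff's. For a positive matrix with smallest cross-ratio $\phi$, his is $(1-\sqrt\phi)/(1+\sqrt\phi)$ and ours is $(1-\phi)/(1+\phi)$. For such matrices the submultiplicativity of ours can be deduced from his theorem, and cross-ratio estimates for products also appear in Hajnal \cite{Ha}. We therefore claim no novelty for that inequality. The point is that, without the square root, it follows at once from the Cauchy--Binet formula, for all nonnegative matrices. Minors of order two are also used to study random matrix products, for instance in \cite{GS}. Finally, our supermartingale is built with a standard device from Lyapunov methods: summing over a window turns a multi-step drift inequality into a one-step one.

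\section{Preliminaries}
\paragraph{The model and notation.}
The setting is that of \cite{LS}. Fix a $\sigma$-finite Borel measure $\mu$ on $\X$. With respect to the product of $\mu$ and counting measure, $Z$ has a transition density $q(z'|z)\in[0,\infty)$, and $Z_1$ has a density. The letter $p$ denotes the resulting joint and conditional densities. We write $P_z$ and $\E_z$ when $Z_1=z$, and $P_\lambda$ when $Z_1$ has law $\lambda$.

For $s\leq t$ let $M(x_{s:t})$ be the $|\Y|\times|\Y|$ matrix with entries
\[
p_{ij}(x_{s:t})=p(x_{s+1:t},y_t=j\,|\,x_s,y_s=i),
\]
which is the identity matrix when $s=t$. It is the product of the one-step matrices $\big(q(x_{k+1},j|x_k,i)\big)_{i,j}$, $s\leq k<t$. Hence
\begin{equation}\label{prod}
M(x_{s:u})=M(x_{s:t})M(x_{t:u}),\qquad s\leq t\leq u.
\end{equation}
For probability measures we put $\|P-Q\|_{\TV}=2\sup_H|P(H)-Q(H)|$. The supremum may be restricted to any generating algebra.

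\paragraph{Harris chains.}
Let $Z$ be irreducible with maximal irreducibility measure $\psi$ \cite{MT}. It is \emph{Harris recurrent} if, from every starting point, it a.s.\ visits each set of positive $\psi$-measure infinitely often. It is \emph{positive Harris} if it also has an invariant probability measure $\pi$. The only fact we need about such chains is the following part of \cite[Theorem 17.1.7]{MT} (proof in the Appendix).

\begin{proposition}\label{prop:lln}
If $Z$ is positive Harris, then it is ergodic under $P_\pi$. For every bounded measurable $f$ and every initial distribution, $\frac1n\sum_{k=1}^nf(Z_k)\to\pi(f)$ a.s.
\end{proposition}

\section{Exponential forgetting}
\subsection{The main assumptions}\label{subsec:assump}
For a measurable $E\subset\X^r$, let $E_{(1)}$ be its projection on the first coordinate and let $E(x_1)=\{x_{2:r}:x_{1:r}\in E\}$. The hypotheses of \cite{LS} are as follows.
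\begin{description}
\item[A1] There are $r>1$, $E\subset\X^r$ and nonempty sets $\Y^+_{(1)},\Y^+_{(2)}\subset\Y$ such that, for every $x_{1:r}\in E$, we have $p_{ij}(x_{1:r})>0$ exactly when $(i,j)\in\Y^+_{(1)}\times\Y^+_{(2)}$.
\item[A2] $Z$ is $\psi$-irreducible, $\psi(E_{(1)}\times\Y^+_{(1)})>0$, and each section $E(x_1)$, $x_1\in E_{(1)}$, has positive $\mu^{r-1}$-measure.
\end{description}
Throughout, $r'=r-1$.

\subsection{A contraction coefficient}
Let $A$ be a nonnegative matrix, not necessarily square. For rows $i,i'$ and columns $j,j'$, which may coincide, put
\[
A^\pm(i,i';j,j')=A(i,j)A(i',j')\pm A(i,j')A(i',j).
\]
These are the permanent and the determinant of a $2\times2$ submatrix. Define
\[
\theta(A)=\max_{i,i',j,j'}\frac{|A^-(i,i';j,j')|}{A^+(i,i';j,j')},\qquad \frac00=0 .
\]
Thus $0\leq\theta(A)\leq1$, and $\theta(A)$ is the least nonnegative number for which $|A^-|\leq\theta(A)A^+$ holds at all indices.

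\begin{lemma}\label{lem:theta}
For nonnegative matrices the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\theta(AB)\leq\theta(A)\theta(B)$.
\item If the support of $A$ is a product set, then $\theta(A)<1$.
\item If $G=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has positive row sums, then $\big|\frac a{a+b}-\frac c{c+d}\big|\leq\theta(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expand the product, and then average the sum with the one obtained by exchanging $j$ and $j'$. The exchange multiplies $B^\pm$ by $\pm1$, so
\begin{align*}
(AB)^\pm(i,i';k,k')&=\sum_{j,j'}A(i,j)A(i',j')\,B^\pm(j,j';k,k')\\
&=\frac12\sum_{j,j'}A^\pm(i,i';j,j')\,B^\pm(j,j';k,k').
\end{align*}
Comparing the two signs term by term gives $|(AB)^-|\leq\theta(A)\theta(B)(AB)^+$.

(b) The products $A(i,j)A(i',j')$ and $A(i,j')A(i',j)$ are both positive or both zero. So each of the finitely many ratios defining $\theta(A)$ is less than $1$.

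(c) The left side equals $|ad-bc|/\big((a+b)(c+d)\big)$, and the denominator is at least $ad+bc$.
\end{proof}

\subsection{Exponential forgetting results}
\paragraph{Conditional distributions.}
Let $\nu^t_{l:n;m}$ be a regular version of $P(Y_{t:t+m-1}\in\cdot\,|X_{l:n})$. We allow $n=\infty$ and $m=\infty$. Put $\theta_{s,t}=\theta(M(X_{s:t}))$, a measurable function of $X_{s:t}$. By \eqref{prod} and Lemma \ref{lem:theta}(a),
\begin{equation}\label{sub}
\theta_{s,u}\leq\theta_{s,t}\,\theta_{t,u}\leq\theta_{s,t},\qquad s\leq t\leq u.
\end{equation}
The next two propositions use neither \textbf{A1}--\textbf{A2} nor recurrence.

\begin{proposition}\label{prop:tv}
Almost surely, for all $l\leq s\leq t\leq n\leq\infty$ and $1\leq m\leq\infty$,
\[
\|\nu^t_{l:n;m}-\nu^t_{s:n;m}\|_{\TV}\leq2\theta_{s,t}.
\]
\end{proposition}
\begin{proof}
There are countably many indices, so we may fix them. It suffices to take $m=\infty$, since passing to marginals does not increase the distance. First let $n<\infty$. For $u\in\{l,s\}$ and a cylinder $H\subset\Y^\infty$, define a row vector and a column vector by
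\begin{align*}
a_u(i)&=p(x_{u:s},y_s=i),\\
b_H(j)&=p(x_{t+1:n}|x_t,y_t=j)\,P(Y_{t:\infty}\in H\,|\,X_{t:n}=x_{t:n},Y_t=j).
\end{align*}
The first factor of $b_H$ is $1$ if $n=t$. By the Markov property at times $s$ and $t$,
\[
p(x_{u:n})\,P(Y_{t:\infty}\in H\,|\,X_{u:n}=x_{u:n})=a_u\,M(x_{s:t})\,b_H\quad\text{a.e.}
\]
Now evaluate at $x=X$ the $2\times2$ matrix
\[
G=\begin{pmatrix}a_l\\a_s\end{pmatrix}M(x_{s:t})\begin{pmatrix}b_H&b_{H^c}\end{pmatrix}.
\]
Its row sums $p(X_{l:n})$ and $p(X_{s:n})$ are a.s.\ positive. Parts (c) and (a) of Lemma \ref{lem:theta}, together with $\theta\leq1$, give
\[
|P(Y_{t:\infty}\in H|X_{l:n})-P(Y_{t:\infty}\in H|X_{s:n})|\leq\theta(G)\leq\theta_{s,t}\quad\text{a.s.}
\]
By martingale convergence, the bound by $\theta_{s,t}$ extends to $n=\infty$. Finally, take the supremum over the countable algebra of cylinders.
\end{proof}

\paragraph{The main theorem.}
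Define $g\colon\Z\to[0,1]$ by $g(z)=1-\E_z\theta_{1,r}$.

\begin{proposition}\label{prop:super}
For every $s\geq1$,
\[
\sup_{t\geq s}\ \theta_{s,t}\exp\Big(\frac1{r'}\sum_{k=s}^{t-1}g(Z_k)\Big)<\infty\quad\text{a.s.}
\]
\end{proposition}
\begin{proof}
Let $\F_t=\sigma(Z_{1:t})$ and, for $t\geq s$,
\[
V_t=\E[\theta_{s,t}+\theta_{s,t+1}+\cdots+\theta_{s,t+r'-1}\,|\,\F_t].
\]
By \eqref{sub}, $\theta_{s,t}\leq V_t\leq r'\theta_{s,t}$. By \eqref{sub} and the Markov property, $\E[\theta_{s,t+r'}|\F_t]\leq(1-g(Z_t))\theta_{s,t}$. Therefore
\[
\E[V_{t+1}|\F_t]=V_t-\theta_{s,t}+\E[\theta_{s,t+r'}|\F_t]\leq V_t-g(Z_t)\theta_{s,t}\leq e^{-g(Z_t)/r'}V_t.
\]
So $V_t\exp\big(\frac1{r'}\sum_{k=s}^{t-1}g(Z_k)\big)$ is a nonnegative supermartingale. It converges a.s., hence is a.s.\ bounded, and $\theta_{s,t}\leq V_t$.
\end{proof}

\begin{theorem}[Lember and Sova]\label{th:main}
Let $Z$ be Harris recurrent and satisfy \textbf{A1} and \textbf{A2}.
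\begin{enumerate}[label=(\roman*)]
\item For all $l,s\geq1$,
\[
\lim_{t\to\infty}\ \sup_{n\geq t}\sup_{m\geq1}\|\nu^t_{l:n;m}-\nu^t_{s:n;m}\|_{\TV}=0\quad\text{a.s.}
\]
\item If $Z$ is positive Harris, then $\pi(g)>0$. Fix any $\alpha\in(e^{-\pi(g)/r'},1)$. For every $s\geq1$, the $\sigma(X_{s:\infty})$-measurable random variable
\[
C_s=2\sup_{t\geq s}\alpha^{-(t-s)}\theta_{s,t}
\]
is a.s.\ finite, and for all $t\geq s\geq l\geq1$
\[
\sup_{n\geq t}\sup_{m\geq1}\|\nu^t_{l:n;m}-\nu^t_{s:n;m}\|_{\TV}\leq C_s\alpha^{t-s}\quad\text{a.s.}
\]
\end{enumerate}
In both parts the suprema may include $n=\infty$ and $m=\infty$.
\end{theorem}
\begin{proof}
\textbf{(i)} Let $z=(x_1,i)\in E_{(1)}\times\Y^+_{(1)}$. Then
\[
P_z(X_{1:r}\in E)=\int_{E(x_1)}\sum_jp_{ij}(x_{1:r})\,\mu^{r-1}(dx_{2:r})>0,
\]
because the integrand is positive by \textbf{A1} and the domain has positive measure by \textbf{A2}. On the event $\{X_{1:r}\in E\}$ we have $\theta_{1,r}<1$ by Lemma \ref{lem:theta}(b). Hence $g(z)>0$. By \textbf{A2}, it follows that $\psi(g\geq\epsilon)>0$ for some $\epsilon>0$. Harris recurrence now gives
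\begin{equation}\label{div}
\sum_kg(Z_k)=\infty\quad\text{a.s., for every initial distribution.}
\end{equation}
By Proposition \ref{prop:super}, $\theta_{s,t}\to0$ a.s. We may assume $l\leq s$ by symmetry, and Proposition \ref{prop:tv} finishes the proof.

\textbf{(ii)} If $\pi(g)$ were zero, then $P_\pi$-a.s.\ every $g(Z_k)$ would vanish, contrary to \eqref{div}. So $\pi(g)>0$. By Propositions \ref{prop:super} and \ref{prop:lln},
\[
\limsup_{t\to\infty}\theta_{s,t}^{1/(t-s)}\leq e^{-\pi(g)/r'}<\alpha\quad\text{a.s.}
\]
Thus $C_s<\infty$ a.s. Since $2\theta_{s,t}\leq C_s\alpha^{t-s}$, Proposition \ref{prop:tv} gives the bound.
\end{proof}

\noindent\textbf{Remark.} Let $\lambda\ll\tilde\lambda$ be two initial distributions with densities. In the proof of Proposition \ref{prop:tv}, take as the two row vectors the vector $a_s$ computed under $\lambda$ and under $\tilde\lambda$. Both row sums of $G$ are positive $P_\lambda$-a.s., so
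\[
\|P_\lambda(Y_{t:\infty}\in\cdot\,|X_{s:n})-P_{\tilde\lambda}(Y_{t:\infty}\in\cdot\,|X_{s:n})\|_{\TV}\leq2\theta_{s,t}\quad P_\lambda\text{-a.s.}
\]
Hence the initial distribution is forgotten at the same rate.

\subsection{Two-sided forgetting}
The proof of the main theorem is complete. We now show that the same coefficient gives the second theorem of \cite{LS}. Let $\{Z_k\}_{k\in\mathbb Z}$ be stationary, and let $p(x,i)$ be the density of $\pi$. The hypotheses used in \cite{LS} for this case are the following.
\begin{description}
\item[A1$'$] For some $r>1$ and $E\subset\X^r$, the set $\{(i,j):p(x_1,i)p_{ij}(x_{1:r})>0\}$ is one and the same nonempty product set for all $x_{1:r}\in E$.
\item[A2$'$] $\mu^r(E)>0$.
\end{description}
The result below is \cite[Theorem 3.2]{LS}, without the assumption made there that the reversed chain is Harris recurrent.

\begin{theorem}\label{th:two}
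Let $Z$ be stationary and positive Harris, and assume \textbf{A1$'$} and \textbf{A2$'$}. Fix an integer $m\geq1$. There are $\alpha\in(0,1)$ and a.s.\ finite random variables $C_0$ and $\bar C_{m-1}$, measurable with respect to $\sigma(X_{-\infty:0})$ and $\sigma(X_{m-1:\infty})$ respectively, such that a.s.
\begin{align}
\sup_{n\geq0}\|\nu^0_{-l:n;m}-\nu^0_{-s:n;m}\|_{\TV}&\leq C_0\,\alpha^s,&&0\leq s\leq l,\label{past}\\
\sup_{n\geq0}\|\nu^0_{-n:l;m}-\nu^0_{-n:s;m}\|_{\TV}&\leq\bar C_{m-1}\,\alpha^{s-m+1},&&m-1\leq s\leq l.\label{future}
\end{align}
\end{theorem}
\begin{proof}
Let $D_k$ be the diagonal matrix whose $i$-th entry is the indicator of $\{p(X_k,i)>0\}$. For $u\leq k$, the density $p(x_{u:k},y_k=i)$ has marginal $p(x_k,i)$, so it vanishes a.e.\ on the set where $p(x_k,i)=0$. Consequently, a.s., the row vector $\big(p(X_{u:k},y_k=i)\big)_i$ and the matrix $D_uM(X_{u:k})$ are unchanged by right multiplication by $D_k$. It follows that
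\[
\theta^*_{s,t}=\theta\big(D_sM(X_{s:t})\big)
\]
satisfies \eqref{sub} a.s.\ and can replace $\theta_{s,t}$ in Proposition \ref{prop:tv}. So the left side of \eqref{past} is at most $2\theta^*_{-s,0}$.

For \eqref{future}, take $H\subset\Y^m$ and $v\in\{s,l\}$, and put
\[
a_H(i)=p(X_{-n:m-1},\,y_{0:m-1}\in H,\,y_{m-1}=i),\qquad b_v(j)=p(X_{s+1:v}|X_s,y_s=j),
\]
with $b_s\equiv1$. As above, $a_H=a_HD_{m-1}$ a.s., so
\[
p(X_{-n:v})\,\nu^0_{-n:v;m}(H)=a_HD_{m-1}M(X_{m-1:s})\,b_v .
\]
The coefficient $\theta$ is invariant under transposition. Apply Lemma \ref{lem:theta} to the transpose of the matrix of these numbers, with rows $H,H^c$ and columns $s,l$. This bounds the left side of \eqref{future} by $2\theta^*_{m-1,s}$.

It remains to prove decay. Put $\xi_k=1-\theta^*_{k,k+r'}$. This sequence is stationary, and it is ergodic by Proposition \ref{prop:lln}. Conditions \textbf{A1$'$} and \textbf{A2$'$} give $P(X_{1:r}\in E)>0$, so $c=\E\xi_1>0$ by Lemma \ref{lem:theta}(b). Apply \eqref{sub} along each residue class modulo $r'$ and multiply the $r'$ inequalities:
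\[
(\theta^*_{u,v})^{r'}\leq\prod_{k=u}^{v-r'}\theta^*_{k,k+r'}\leq\exp\Big(-\sum_{k=u}^{v-r'}\xi_k\Big).
\]
Fix $\alpha\in(e^{-c/r'},1)$. The ergodic theorem, for the shift and for its inverse, shows that
\[
C_0=2\sup_{s\geq0}\alpha^{-s}\theta^*_{-s,0}\quad\text{and}\quad\bar C_{m-1}=2\sup_{s\geq m-1}\alpha^{-(s-m+1)}\theta^*_{m-1,s}
\]
are a.s.\ finite. They have the required measurability.
\end{proof}

\section{Examples}
\paragraph{Positive transition matrix.}
For an HMM with transition matrix $\mathbb P$ and emission densities $f_j$, we have $M(x_{k:k+1})=\mathbb P\,\mathrm{diag}(f_j(x_{k+1}))$. Hence $\theta_{s,t}\leq\theta(\mathbb P)^{t-s}$, whatever the emissions are. If all entries of $\mathbb P$ are positive, then $\theta(\mathbb P)<1$, and Proposition \ref{prop:tv} recovers the familiar forgetting bound with a non-random constant.

\paragraph{Exact forgetting.}
A matrix of rank one has $\theta=0$. In the four-state HMM of \cite[Subsection 4.3]{LS}, every row of $M(1,1,2)$ equals $(0,0,\frac18,\frac18)$. By \eqref{sub} and Proposition \ref{prop:tv}, the distributions $\nu^t_{l:n;m}$ and $\nu^t_{s:n;m}$ therefore coincide as soon as $X_{s:t}$ contains the word $112$.

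\appendix
\section{Appendix}
\textbf{Proof of Proposition \ref{prop:lln}.} The argument is standard. Let $\Gamma$ be a measurable shift-invariant set of paths and put $h(z)=P_z(Z\in\Gamma)$. Under any initial distribution, the Markov property and L\'evy's zero--one law give
\[
h(Z_k)=P(Z\in\Gamma\,|\,Z_{1:k})\to\mathbb I_\Gamma(Z)\quad\text{a.s.}
\]
One of the sets $\{h\geq\frac12\}$ and $\{h<\frac12\}$ has positive $\psi$-measure, and is therefore visited infinitely often from every starting point. So either $\Gamma$ has probability one for every initial distribution, or it has probability zero for every initial distribution. In particular, $Z$ is ergodic under $P_\pi$. By the pointwise ergodic theorem, the invariant event $\{\frac1n\sum_{k\leq n}f(Z_k)\to\pi(f)\}$ has $P_\pi$-probability one. It therefore has probability one for every initial distribution.\qed

\end{document}
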